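\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{Jet cone size as a path length shift in dense QCD matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Energetic quarks and gluons crossing the quark-gluon plasma develop showers whose energy leaves the jet cone through drag, diffusion and repeated splitting.
The resulting loss fluctuates strongly and depends on the cone size.
Here it is proved that the out-of-cone loss in a long uniform medium of length $L$ equals, event by event, the energy that the same shower would deposit in a medium of length $L+\delta$.
The error is smaller than the effect of the shift by a power of $L$, and $\delta$ is independent of the jet energy and flavor.
For gluon showers without drag $\delta$ is computed exactly, and for the simplified splitting kernel the quenching weight at finite cone size follows in closed form to this accuracy.
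\end{abstract}

\maketitle

\section{Introduction}

Jets reconstructed at RHIC and the LHC record how a parton shower shares its energy with the quark-gluon plasma.
The enhanced imbalance of dijets in Pb+Pb collisions \cite{ATLAS,CMS} shows that a sizable part of this energy leaves the jet cone.
As reviewed in Ref.~\cite{Qin}, the imbalance can be accounted for by the removal of soft gluons from the cone \cite{CMW,QM}.
The transport equation of Refs.~\cite{Qin,QM} follows the average distribution of radiated gluons under a drag $\hat e$ and a transverse broadening $\hat q$, and it does not let these gluons split again.

Repeated splitting was later found to drive a turbulent flow of energy to arbitrarily soft modes \cite{BIM,BDIM,MS}.
The average angular distribution of this cascade has been obtained analytically in several regimes \cite{BFM,KW}, and numerically with thermalization included \cite{MSS}.
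Jet suppression and dijet asymmetry, however, depend on the whole probability distribution of the loss, known as the quenching weight \cite{BDMS}.
The fluctuations are as large as the mean. They were computed in Ref.~\cite{EI} for a simplified kernel without drag, with an energy cut in place of the cone.
A nonlinear equation for the weight with angular dependence was formulated in Ref.~\cite{MT} and examined in limiting cases, and Monte Carlo treatments are available \cite{CIS,ST}.
Analytic work often simplifies the geometry; the recent resummation of Ref.~\cite{CEM}, for example, starts from a weight in which every radiated gluon leaves the cone.

The closest mathematical result is due to Haas \cite{Haas}.
For scale-invariant fragmentations she showed that, at almost every time, the mass in small fragments is asymptotically proportional to the rate at which mass turns into dust.
That setting has no angles, flavors or drag.

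Here the leading cone size dependence of the entire energy loss distribution is derived for a long medium.
The shower contains quarks and gluons, drag, diffusion and splitting to all orders.
The cone is shown to act in each event as a fixed addition to the path length, with an error bound that is uniform in the jet energy.

\section{In-medium jet shower}

A parton has a flavor $i=q,g$, an energy $\omega$ and a two-dimensional angle $\theta$ relative to the initial jet direction.
In a uniform medium it loses energy at the rate $\hat e_i\ge0$ along its direction of motion, and its angle diffuses with $d\langle\theta^2\rangle/dt=\hat q_i/\omega^2$.
It also splits collinearly, emitting a softer daughter of flavor $j$ and energy $\omega'<\omega/2$ at the rate
\begin{equation}
r_{ij}(\omega,\omega')\,d\omega'=\omega'^{-3/2}\,\phi_{ij}(\omega'/\omega)\,d\omega' .
\end{equation}
The harder daughter changes flavor exactly when $j=q$.
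It is only assumed that the $\phi_{ij}\ge0$ are Lipschitz on $[0,1/2]$ and obey
\begin{equation}
\phi_{ig}\ge c_1>0,\qquad \phi_{ig}+\phi_{iq}\le c_2,\qquad \phi_{iq}(0)=0 .
\end{equation}
This holds for the Landau-Pomeranchuk-Migdal rates of QCD in the harmonic approximation \cite{MS}.
In particular $\phi_{gg}=a z^{3/2}K(z)$, where $a=\bar\alpha\sqrt{\hat q}$, $\bar\alpha=\alpha_sN_c/\pi$ and $K(z)=(1-z+z^2)^{5/2}/[z(1-z)]^{3/2}$.

A sequence of harder daughters will be called a branch.
Every emitted parton starts an independent branch, which defines the shower without an infrared cutoff \cite{Bertoin17}.
For gluons alone, the average energy distribution $D=\omega\,dN/d\omega\, d^2\theta$ obeys
\begin{equation}
\frac{\partial D}{\partial t}=\hat e\,\omega\frac{\partial}{\partial\omega}\frac{D}{\omega}+\frac{\hat q}{4\omega^2}\nabla_\theta^2D
+a\int_0^1dz\,K(z)\left[\sqrt{\frac z\omega}\,D\Big(\frac\omega z\Big)-\frac{z}{\sqrt\omega}\,D(\omega)\right].
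\end{equation}
This is the equation of Ref.~\cite{QM}, with the drag taken at fixed angle and the radiation source replaced by the splitting term of Refs.~\cite{BIM,BDIM}.

A parton is counted in the jet if $|\theta|<R$ and $\omega>\omega_0$, where $\omega_0\ge0$ is an optional threshold. Otherwise it is called missed.
For a shower started by a parton of energy $E$, two losses are defined in each event,
\begin{equation}
\epsilon(t)=E-\sum_{\rm all}\omega_k(t),\qquad \epsilon_R(t)=E-\sum_{\rm counted}\omega_k(t).
\end{equation}
The first is the energy absorbed through drag and through the flow to $\omega=0$, and it does not involve angles.
The second is the loss of the reconstructed jet.

The main result is that there are constants $\delta\ge0$, $\gamma>0$, $C$ and $L_0$, all independent of $E$ and of the initial flavor, such that
\begin{equation}
\label{main}
\big\langle\,|\epsilon_R(L)-\epsilon(L+\delta)|\,\big\rangle\le C\,L^{1-\gamma}\qquad (L\ge L_0).
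\end{equation}
Both losses refer to the same shower, which is continued in the medium for an extra time $\delta$ in the second term.
For comparison, the shift itself has the larger effect
\begin{equation}
\label{lower}
\langle\epsilon(L+\delta)-\epsilon(L)\rangle\ge c\,\delta L\qquad (L\ge L_0,\ E\ge CL^2).
\end{equation}

These statements are proved in the next two sections, in arbitrary fixed units.
The letters $C$ and $c$ denote positive constants that may depend on the rates, $R$ and $\omega_0$, but not on energies or on $L$.
In bounds, $\hat e$ and $\hat q$ stand for their maxima over flavor, and $\|F\|=\int ds\,|F(s)|$.

\section{Residence time outside the cone}

One first follows a single unit of energy chosen uniformly in the initial parton, the tagged fragment of Ref.~\cite{Bertoin02}.
At a splitting it follows each daughter with probability equal to the energy fraction, and drag removes it at the rate $\hat e_i/\omega$.
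The mean energy in partons with a given history is then the initial energy times the probability that the unit has this history.

Let $\zeta$ be the time at which the unit is absorbed, by drag or by reaching $\omega=0$.
Its state is $Y=(i,\omega)$ before that time and $Y=\dagger$ afterwards.
Let $\tau_y$ be the first time at which $\omega_t\le y$ or $Y=\dagger$, and let $Y_y$ be the state at $\tau_y$.
Given the history of $Y$, the deflection is Gaussian with mean square $A_t=\int_0^tds\,\hat q_{i_s}/\omega_s^2$.

While $y<\omega_t\le2y$, the unit passes to a gluon below $y/2$ at a rate of at least $c_1/\sqrt{2y}$.
From any state, its mean time in this octave is therefore at most $C\sqrt y$.
Summing over octaves, with the Markov property applied to double time integrals, gives for an initial energy $\omega$
\begin{gather}
\langle\zeta\rangle\le C\sqrt\omega,\qquad \langle\zeta^2\rangle\le C\omega, \label{life}\\
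\Big\langle\int_0^{\tau_y}\frac{dt}{\omega_t}\Big\rangle\le\frac{C}{\sqrt y},\qquad
\langle A_{\tau_y}\rangle\le\frac{C}{y^{3/2}},\qquad
\Big\langle\int_0^{\tau_y}dt\,A_t\Big\rangle\le\frac Cy . \label{oct}
\end{gather}
Starting above $y$, the state $Y_y$ can have an energy $\omega'\le y/2$ only if the unit passes to a softer daughter, which occurs at the rate $(\omega'/\omega_t)\,r_{ij}$.
The first bound in Eq.~(\ref{oct}) then gives
\begin{equation}
\label{land}
P(Y_y\in d\omega')\le\frac{C\,d\omega'}{\sqrt{\omega'y}}\quad(\omega'\le y/2),\qquad P(Y_y=\dagger)\le\frac C{\sqrt y}.
\end{equation}

A matching lower bound follows from the function $G=\min(1,y/\omega)$, with $G(\dagger)=1$.
For $\omega>y$, passage to the softer daughter, passage to the harder daughter and drag increase its mean at rates of at most $4c_2\sqrt y/\omega$, $\sqrt2c_2\sqrt y/\omega$ and $\hat e/\omega$, respectively.
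Hence, for $y\ge1$,
\begin{equation}
\label{dynkin}
\langle G(Y_{\min(t,\tau_y)})\rangle\le\frac y\omega+C\sqrt y\,\Big\langle\int_0^{\min(t,\tau_y)}\frac{ds}{\omega_s}\Big\rangle ,
\end{equation}
where the state on the left is taken at the time $\min(t,\tau_y)$.
As $t\to\infty$ the left side tends to one, so $\langle\int_0^{\tau_y}dt/\omega_t\rangle\ge c/\sqrt y$ whenever $\omega\ge2y$.
The state $Y_y$ is then a gluon of energy $\omega'<y/2$ with density at least $c/\sqrt{\omega'y}$.
Thus for any two initial states above $2y$, the two states $Y_y$ can be coupled to coincide with probability at least $\kappa>0$, independently of $y\ge1$.

Let $f_{Y,\theta}(s)$ be the probability that a unit starting at $(Y,\theta)$ is in a missed parton at time $s$.
It vanishes for $s<0$ and for $Y=\dagger$.
Write $f_Y=f_{Y,0}$ and $y_0=\max(1,\omega_0)$.
The mean residence time in missed partons is
\begin{equation}
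\psi(Y)=\int ds\,f_Y(s)\le C .
\end{equation}
Indeed, the time spent below $y_0$ is bounded by Eq.~(\ref{life}). The time spent above $y_0$ is bounded by Chebyshev's inequality and the last bound in Eq.~(\ref{oct}).

The dependence on the initial angle is weak.
A Gaussian deflection of mean square $A$ exceeds $r$ with probability $e^{-r^2/A}$.
For $|\theta|\le R/2$, the probability of being outside the cone therefore changes by at most $e^{-(R-|\theta|)^2/A}-e^{-(R+|\theta|)^2/A}\le C|\theta|\min(1,A)$.
For $|\theta|>R/2$ it changes by at most $4\theta^2/R^2$.
Consequently, for $s\ge0$,
\begin{equation}
\label{angle}
|f_{Y,\theta}(s)-f_Y(s)|\le C|\theta|\,b_Y(s)+C\theta^2P_Y(\zeta>s),
\end{equation}
where $b_Y(s)=\langle\min(1,A_s)\,\Theta(\zeta>s)\rangle$. Equations (\ref{life}) and (\ref{oct}) give $\|b_Y\|\le C$.

One may now restart the unit at $\tau_y$, for $y\ge y_0$.
The missed time before $\tau_y$ has mean at most $C/y$.
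By Eq.~(\ref{angle}), resetting the angle to zero at $\tau_y$ costs at most $C(y^{-3/4}+y^{1/2}y^{-3/2})$ in norm. This leaves
\begin{equation}
\label{restart}
\big\|f_Y-\langle f_{Y_y}(\cdot-\tau_y)\rangle\big\|\le Cy^{-3/4}.
\end{equation}

The residence time has a limit at high energy, as a Doeblin coupling argument shows.
Let $V(y)$ be the supremum of $|\psi(Y)-\psi(Y')|$ over states with energies at least $y$.
Apply Eq.~(\ref{restart}) to two states above $2y$, and couple the states $Y_y$ as described.
If they differ, either both lie above $y/\Lambda$, with $\Lambda\ge2$, or one of them is covered by Eq.~(\ref{land}). Thus
\begin{equation}
V(2y)\le(1-\kappa)V(y/\Lambda)+C\int_0^{y/\Lambda}\frac{V(x)\,dx}{\sqrt{xy}}+\frac C{\sqrt y}.
\end{equation}
If $V(x)\le Mx^{-\beta}$ for $x\le y$, with $\beta\le1/4$, the right side is at most
\[
M(2y)^{-\beta}\left[(2\Lambda)^\beta\big(1-\kappa+4C\Lambda^{-1/2}\big)+2C/M\right].
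\]
Choose $\Lambda$ large, then $\beta>0$ small, then $M$ large, so that the bracket is below one and the assumed bound holds up to $2y_0$.
Induction extends it to all energies. There is therefore a flavor-independent limit,
\begin{equation}
\label{delta}
\delta=\lim_{\omega\to\infty}\psi(i,\omega),\qquad |\psi(i,\omega)-\delta|\le M\omega^{-\beta}.
\end{equation}
This defines the length in Eq.~(\ref{main}). It is the mean time that a unit of energy from a very hard parton spends in missed partons before it is absorbed.

A version of Eq.~(\ref{delta}) that is local in time is also needed.
Let $g_Y(s)=P_Y(s<\zeta\le s+\delta)$ for all real $s$, with $\zeta=0$ for $Y=\dagger$, and let $w_Y=f_Y-g_Y$.
Then $\int ds\,w_Y=\psi(Y)-\delta$ and $\|w_Y\|\le C$, while Eq.~(\ref{life}) gives $\int ds\,|s\,w_Y|\le C(1+\omega)$.
The claim is that
\begin{equation}
\label{local}
\|w_{i,\omega}\|\le C\omega^{-\beta/8}.
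\end{equation}
It suffices to treat large $\omega$. Set $y=\omega^{1/8}$.
The function $g$ obeys the restart identity exactly, so by Eq.~(\ref{restart}) one only has to bound $\bar w(s)=\langle w_{Y_y}(s-\tau_y)\rangle$.
The key step is that shifting $\tau_y$ by $h\ge0$ changes the joint law of $(\tau_y,Y_y)$ in total variation by at most
\begin{equation}
\label{shift}
C(1+h)/\sqrt\omega .
\end{equation}

To prove this, consider the initial branch, with flavor $i_t$ and energy $x_t$.
Gluon emission lowers $\sqrt{x_t}$ at a mean rate of at least $c_1/\sqrt2$.
A branch of energy $x$ therefore lives for a mean time of at most $C\sqrt x$.
The probability that the unit leaves the branch in a daughter $(j,\omega')$ emitted at time $t$, while the branch is above $y$, has the density
\begin{equation}
\rho_j(t,\omega')=\frac{\omega'}{\omega}\,\big\langle r_{i_tj}(x_t,\omega')\,\Theta\big(x_t>\max(y,2\omega')\big)\big\rangle .
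\end{equation}
By energy conservation the remaining probability is at most $(y+C\hat e\sqrt\omega)/\omega\le C/\sqrt\omega$.
The later history of the unit depends only on $(j,\omega')$, so it remains to bound the variation of $\rho_j$ in $t$.

The branch changes flavor at a rate of at most $C/\sqrt{x_t}$, because $\phi_{iq}(z)\le Cz$. The mean number of changes per octave is thus bounded.
Since $x_t$ is monotone and $\phi_{ij}$ is Lipschitz, the total variation of $\rho_j$ in $t$ is at most $C\omega^{-1}\omega'^{-1/2}\ln(\omega/\omega')$.
Its integral over $\omega'<\omega/2$ is $C/\sqrt\omega$, which proves the bound (\ref{shift}).

Let $k$ be the uniform density on $[0,h]$, with $h=\omega^{1/4}$.
The bound (\ref{shift}) gives $\|\bar w-k*\bar w\|\le C\omega^{-1/4}$.
Using $\|k(\cdot-s)-k\|\le2|s|/h$, together with Eqs.~(\ref{land}) and (\ref{delta}), one finds
\begin{equation}
\|k*\bar w\|\le\langle|\psi(Y_y)-\delta|\rangle+\frac2h\Big\langle\int ds\,|s\,w_{Y_y}(s)|\Big\rangle\le Cy^{-\beta}+\frac{Cy}{h}.
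\end{equation}
This establishes Eq.~(\ref{local}).

\section{Full jet energy loss}

To pass from one unit of energy to a whole event, the shower is cut at an intermediate energy, as in laws of large numbers for branching processes \cite{Nerman}.
Set $y=L^{3/4}$ and $T=L+\delta$, and call a parton hard if its energy exceeds $y$.
If $E\le y$, Eq.~(\ref{main}) is immediate, so let $E>y$.

The number of hard partons must be bounded uniformly in $E$.
Let $N(\omega,t)$ be its mean for an initial energy $\omega$, maximized over flavor, and let $n\le E/y$ be the supremum of $N$ over $\omega\le E$ and $t\le T$.
Each hard parton radiates energy into gluons below $y/2$ at a rate of at least $c_1\sqrt{2y}$.
The total energy so radiated cannot exceed $\omega$, and hence $\int_0^\infty dt\,N(\omega,t)\le C\omega/\sqrt y$.
Summing over the emissions of the initial branch gives
\begin{equation}
N(\omega,t)\le1+c_2\int_0^{\omega/2}\frac{d\omega'}{\omega'^{3/2}}\int_0^tds\,N(\omega',s).
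\end{equation}
The region $\omega'>(4c_2T)^2$ contributes at most $n/2$. The rest contributes at most $CT/\sqrt y$, by the time-integrated bound. Therefore
\begin{equation}
\label{number}
n\le CL/\sqrt y .
\end{equation}

Now freeze every parton at the first moment it is not hard.
Denote the time, state and angle of the frozen partons by $t_j$, $Y_j=(i_j,\omega_j)$ and $\theta_j$.
Given the hard part of the event, they generate independent showers.
There are finitely many hard branches, and energy conservation along them gives
\begin{equation}
\label{split}
\epsilon_R(L)-\epsilon(L+\delta)=\sum_{\rm hard}\omega_k(L)\,\Theta(|\theta_k|\ge R)-\int_L^{L+\delta}dt\sum_{\rm hard}\hat e_{i_k}+\sum_jZ_j .
\end{equation}
Here $Z_j$ is the missed energy of shower $j$ at time $L$, minus the energy absorbed from that shower between $L$ and $L+\delta$.
It obeys $|Z_j|\le\omega_j$, and its conditional mean is $\bar Z_j=\omega_j\,(f_{Y_j,\theta_j}-g_{Y_j})(L-t_j)$.

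The first two terms in Eq.~(\ref{split}) are small.
Given the energy history, a parton of energy $\omega$ has $\langle\theta^2\rangle\le\hat qL/\omega^2$, because its ancestors were harder.
The first term thus has mean at most $CLn/y\le CL^{7/8}$.
The second has mean at most $\hat e\,\delta\,n\le CL^{5/8}$ in absolute value.

The frozen remainder of the initial branch contributes at most $y$ to the last term, and it is omitted from the sums below.
The other frozen partons are of two kinds.
Those emitted below $y$ by a hard parton have an intensity in energy and time of at most $c_2n\,\omega^{-3/2}$.
The others are remainders of hard branches, and have $y/2\le\omega_j\le y$.
Hard branches are born with an intensity of at most $c_2n\,\omega^{-3/2}$ as well, hence at a total rate of at most $CL/y$.
The evolution of their flavor and energy does not depend on the time of birth.
For any $F_Y(s)\ge0$ that vanishes for $s<-\delta$, integration over the time of emission or birth then gives
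\begin{equation}
\label{flux}
\Big\langle\sum_j\omega_jF_{Y_j}(L-t_j)\Big\rangle\le CL\left[\int_0^y\frac{d\omega}{\sqrt{\omega y}}\max_i\|F_{i,\omega}\|+\sup_{i,\ y/2\le\omega\le y}\|F_{i,\omega}\|\right].
\end{equation}

Given all flavors and energies in the hard part, $\theta_j$ has mean square at most $\hat qT/y^2\le CL^{-1/2}$ for $t_j\le T$.
By Eq.~(\ref{angle}), the average of $|\bar Z_j|/\omega_j$ over angles is bounded by $F_{Y_j}(L-t_j)$, with
\begin{equation}
F_Y(s)=|w_Y(s)|+CL^{-1/4}b_Y(s)+CL^{-1/2}P_Y(0\le s<\zeta).
\end{equation}
For $\omega\le y$, Eqs.~(\ref{life}) and (\ref{local}) give $\|F_Y\|\le C\omega^{-\beta/8}+CL^{-1/8}$.
Equation (\ref{flux}) then yields
\begin{equation}
\Big\langle\sum_j|\bar Z_j|\Big\rangle\le CL\,\big(y^{-\beta/8}+L^{-1/8}\big).
\end{equation}

It remains to bound the fluctuations.
The conditional mean of $Z_j^2$ is at most $y\,\omega_j(f_{Y_j,\theta_j}+g_{Y_j})(L-t_j)$.
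After the same average over angles, the last factor is bounded by a function of norm at most $C$.
Conditional independence and Eq.~(\ref{flux}) give
\begin{equation}
\Big\langle\Big[\sum_j(Z_j-\bar Z_j)\Big]^2\Big\rangle\le CyL=CL^{7/4}.
\end{equation}
Collecting the terms proves Eq.~(\ref{main}), with $\gamma=3\beta/32$.

For Eq.~(\ref{lower}), note that the initial branch loses a mean energy of at most $(c_2\sqrt{2E}+\hat e)L$ up to time $L$.
If $E\ge CL^2$, it stays above $E/2$ with probability at least one half.
Consider the gluons it emits with $\lambda L^2/2<\omega'<\lambda L^2$.
A unit in such a gluon has $\delta\le\zeta\le L$ with probability at least one half, for small fixed $\lambda$ and large $L$.
This follows from Eq.~(\ref{life}) and from Eq.~(\ref{dynkin}) with $y=\sqrt{\omega'}$ and $t=\delta$.
The unit is then absorbed between $L$ and $L+\delta$ for a set of emission times of length $\delta$.
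The mean absorbed energy is thus at least $\frac14c_1\delta\int d\omega'/\sqrt{\omega'}=c\,\delta L$.

The proof also allows the soft energy to thermalize gradually.
Suppose that a parton which falls below $\omega_0>0$ with energy $\omega$ leaves an energy $\omega\,\eta(s)$ in the cone a time $s$ later, and that this is added to the jet.
Let $\eta$ be bounded and independent between partons, with a law that depends only on the flavor, energy and angle of the parton.
Let $\langle|\eta(s)|\rangle$ and the Lipschitz constant of $\langle\eta(s)\rangle$ in that angle be at most $H(s)$, where $\int_0^\infty ds\,(1+s)H(s)<\infty$.

Then $\langle\eta(s-\tau_{\omega_0})\rangle$ is subtracted from $f$.
The function $\langle H(s-\tau_{\omega_0})\rangle$, which has bounded norm and first moment at most $C(1+\sqrt\omega)$, is added to $b_Y$ and to the bound on the mean of $|Z_j|/\omega_j$.
Equations (\ref{angle}) and (\ref{restart}) continue to hold, and $|Z_j|\le C\omega_j$.
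The remaining steps are unchanged, with $g_Y(s)=P_Y(\zeta\le s+\delta)-P_Y(\zeta\le s)$ and with $|g_Y|$ and $|\delta|$ used in the bounds.
Equation (\ref{main}) therefore holds again, with a new $\delta$ that may have either sign.

\section{Quenching weight and dijet asymmetry}

The shift can be evaluated exactly for a pure gluon shower without drag.
In the variable $u$ defined by $a\,dt=\sqrt{\omega_t}\,du$, the unit has energy $\omega e^{-\xi_u}$, where $\xi$ is an increasing process with independent increments \cite{Bertoin02},
\begin{equation}
\langle e^{-p\xi_u}\rangle=e^{-u\Phi(p)},\qquad \Phi(p)=\int_0^1dz\,zK(z)(1-z^p),\qquad v=\Phi'(0).
\end{equation}
When the energy has reached $x$, one has $A=(\hat q/a)\,x^{-3/2}\int_0^udu'\,e^{-3(\xi_u-\xi_{u'})/2}$.
Reversing the increments preserves $\xi_u$ and turns this integral into $B_u=\int_0^udu'\,e^{-3\xi_{u'}/2}$, which increases to a limit $B$ with $\langle B^2\rangle<\infty$.

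The probability of being missed is $\chi(x,B_u)=\exp(-aR^2x^{3/2}/\hat qB_u)$ for $x>\omega_0$, and $\chi=1$ otherwise.
Changing variables from $\omega$ to $x$ gives
\begin{equation}
\int_0^\Omega\frac{d\omega}\omega\,\psi(\omega)=\frac1a\int_0^\Omega\frac{dx}{\sqrt x}\,\Big\langle\int_0^\infty du\,\Theta\Big(\xi_u<\ln\frac\Omega x\Big)\,\chi(x,B_u)\Big\rangle .
\end{equation}
Divide by $\ln\Omega$ and let $\Omega\to\infty$, using Eq.~(\ref{delta}) on the left and $\xi_u/u\to v$ on the right.
The limit commutes with the integrals because $P(\xi_u<\ell)\le e^{\ell-u\Phi(1)}$, and because $\chi\le\min(1,CBx^{-3/2})$ above $\omega_0$. The result is
\begin{equation}
\label{general}
\delta=\frac1{av}\int_0^\infty\frac{dx}{\sqrt x}\,\langle\chi(x,B)\rangle .
\end{equation}

The moments of $B$ are $\langle B^p\rangle=\Gamma(1+p)/W(1+p)$ for $p>0$, where \cite{MZ,PS}
\begin{equation}
\label{W}
W(1+p)=\lim_{m\to\infty}\Phi(3m/2)^p\prod_{l=1}^m\frac{\Phi(3l/2)}{\Phi(3(l+p)/2)} .
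\end{equation}
For $\omega_0=0$, Eq.~(\ref{general}) becomes
\begin{equation}
\label{cone}
\delta=\frac{2\,\Gamma(4/3)^2}{v\,W(4/3)}\,\big(\bar\alpha^4\hat qR^2\big)^{-1/3}.
\end{equation}
This holds for the full kernel $K$.
The power $R^{-2/3}$ is the one expected from the typical angles found in Refs.~\cite{BFM,KW}. Equation (\ref{cone}) fixes the coefficient, and Eq.~(\ref{main}) shows that it governs every event.

For the simplified kernel $K=[z(1-z)]^{-3/2}$ of Ref.~\cite{BIM}, one has $\Phi(p)=2\sqrt\pi\,\Gamma(p+1/2)/\Gamma(p)$ and $v=2\pi$. The function
\begin{equation}
W(p)=\Big(\frac{4\sqrt\pi}3\Big)^{p-1}\frac{\Gamma(1/3)\,\Gamma(3p/2-1)}{\sqrt\pi\,\Gamma(p-2/3)}
\end{equation}
satisfies $W(1)=1$ and $W(p+1)=\Phi(3p/2)W(p)$, and Stirling's formula identifies it with Eq.~(\ref{W}).
It gives $\langle B\rangle=1/4$, in agreement with the mean square angle in Ref.~\cite{BFM}, and
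\begin{equation}
\label{simple}
\delta=\frac19\left(\frac{2\pi}{\sqrt3\,\bar\alpha^4\hat qR^2}\right)^{1/3}.
\end{equation}

The distribution of $\epsilon$ is also explicit for this kernel.
Bertoin showed that the intervals on which a Brownian excursion lies above a rising level undergo binary fragmentation, at a rate proportional to $\omega^{-1/2}[z(1-z)]^{-3/2}$ for an interval of length $\omega$ \cite{Bertoin02}.
Thus $\epsilon(t)$, for a gluon of energy $\omega$, is distributed as the time that an excursion of duration $\omega$ spends below a level $\ell$ proportional to $t$.
The known mean $\omega(1-e^{-\pi a^2t^2/\omega})$ \cite{BIM} fixes $\ell=at\sqrt{\pi/2}$.

Under It\^o's measure on positive excursions, durations have the density $\omega^{-3/2}/\sqrt{8\pi}$, and $1-e^{-\nu\epsilon}$ has the integral $\sqrt{\nu/2}\,\tanh(\ell\sqrt{2\nu})$ \cite{RY}. Hence
\begin{equation}
\label{ito}
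\int_0^\infty\frac{d\omega}{\omega^{3/2}}\big\langle1-e^{-\nu\epsilon(t)}\big\rangle_\omega=2\sqrt{\pi\nu}\,\tanh\big(at\sqrt{\pi\nu}\big).
\end{equation}
As $E\to\infty$, the initial branch becomes a Poisson source of intensity $a\omega^{-3/2}$.
Emissions outside $1/M<\omega<M$ add only $O(M^{-1/2})$ to the mean loss, uniformly in $E$, so the limit may be taken in the Laplace transform.
Integrating Eq.~(\ref{ito}) over the emission time gives $\langle e^{-\nu\epsilon(t)}\rangle\to\cosh^{-2}(at\sqrt{\pi\nu})$.
Combined with Eq.~(\ref{main}), this yields the quenching weight at finite cone size,
\begin{equation}
\label{weight}
\limsup_{E\to\infty}\left|\big\langle e^{-\nu\epsilon_R(L)}\big\rangle-\frac1{\cosh^2\big[a(L+\delta)\sqrt{\pi\nu}\,\big]}\right|\le C\nu L^{1-\gamma},
\end{equation}
where $\delta$ is given by Eq.~(\ref{simple}), or by Eq.~(\ref{general}) if $\omega_0>0$.
For the relevant values $\nu\sim(aL)^{-2}$, the error is of order $L^{-1-\gamma}$, while the cone effect is of order $1/L$.
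The closed form has mean $\pi a^2(L+\delta)^2$ and a variance of one third of the squared mean. At $\delta=0$ these reproduce the results of Ref.~\cite{EI}.

Several consequences hold for the full quark and gluon shower.
Equation (\ref{main}) transfers to any Lipschitz function of the jet energies, such as the quenching factor $e^{-\nu\epsilon_R}$ or the dijet imbalance $|p_{T,1}-p_{T,2}|$.
The two jets of a pair share the same $\delta$, even when their flavors and path lengths differ.
Two cone sizes are related in each event by
\begin{equation}
\big\langle|\epsilon_{R_1}(L)-\epsilon_{R_2}(L+\delta_1-\delta_2)|\big\rangle\le CL^{1-\gamma},
\end{equation}
so that the cone size dependence and the path length dependence of quenching are not independent at this order.

Without drag, the shift is equivalent to multiplying $\hat q$ in the splitting rates by $(1+\delta/L)^2$.
Narrowing the cone thus enlarges the fluctuations of the loss together with its mean.
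For $\bar\alpha=0.3$, $\hat q=1.5~{\rm GeV^2/fm}$ and $R=0.4$, Eq.~(\ref{simple}) gives $\delta\simeq0.46$~fm, which corresponds to a factor of about $1.25$ at $L=4$~fm.
These numbers only illustrate the size of the leading term.

\section{Summary}

The energy that a medium-induced shower loses from the jet cone has been reduced, event by event, to the energy absorbed by a slightly longer medium.
The reduction holds for quarks and gluons with drag, diffusion and any number of splittings, uniformly in the jet energy.
The cone size, the constituent threshold and the gradual thermalization of soft partons enter the leading correction through one length, which is determined by the average evolution alone.
For gluons without drag this length is given by Eqs.~(\ref{general}) and (\ref{cone}), and for the simplified kernel the quenching weight is given by Eq.~(\ref{weight}).

The result is asymptotic in the medium length.
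The constants $C$ and $\gamma$ have not been optimized, and the accuracy at realistic lengths has not been established.
The medium is static, the rates are those of the harmonic approximation, and vacuum radiation and a wake that stays inside the cone are not included.
Several questions remain open.
What is the true order of the error?
Does a single shift survive in an expanding medium, or with the Coulomb tail of the scattering rate?
How does it combine with the color coherence of a multi-parton jet?
Answers to these would allow the measured cone size and path length dependences of jet quenching to be tested against each other.

\end{document}
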